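# Actions of nonamenable groups on 𝒵-stable C\*-algebras have maximal complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any countable nonamenable group and $A$ any nonzero separable $\mathcal Z$-stable C\*-algebra. We show that conjugacy, cocycle conjugacy and outer conjugacy of actions of $G$ on $A$ are each Borel bireducible with the complete orbit equivalence relation. The lower bound is realized by strongly outer actions. This proves the nonamenable half of a conjecture of Gardella and Lupini, in a stronger form. The proof encodes an arbitrary compact metrizable space in the primitive ideal space of a full crossed product.

## 1. Introduction

Two actions $\alpha,\alpha'$ of a countable group $G$ on a C\*-algebra $A$ are *outer conjugate* if
$$\alpha'_g=\theta\circ\operatorname{Ad}(u_g)\circ\alpha_g\circ\theta^{-1}\qquad(g\in G)$$
for some $\theta\in\operatorname{Aut}(A)$ and unitary multipliers $u_g$. They are *cocycle conjugate* if one can arrange $u_{gh}=u_g\alpha_g(u_h)$, and *conjugate* if one can take $u_g=1$.

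We call $\alpha$ *strongly outer* if, for $g\ne1$, the automorphism $\alpha_g$ is outer, and remains outer on the weak closure in the GNS representation of every $\alpha_g$-invariant tracial state. For separable $A$, the actions form a closed subspace $\operatorname{Act}_G(A)$ of the Polish space $\operatorname{Aut}(A)^G$.

### Previous results

Gardella and Lupini [GL1, GL2] conjectured the following dichotomy for torsion-free $G$ and strongly self-absorbing $A$.

1. If $G$ is amenable, all strongly outer actions of $G$ on $A$ are cocycle conjugate. (This part was also conjectured by Szabó.)
2. If $G$ is nonamenable, there are uncountably many cocycle conjugacy classes of such actions. In the version in [GL1], cocycle conjugacy is moreover complete analytic.

Part 1 has been proved by Gabe and Szabó [GS] for purely infinite $A$, and in a recent preprint of Gardella [Ga] for stably finite $A$. The best results on part 2 that I know of are these.

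* If $G$ contains $\mathbb F_2$, there are uncountably many classes on every separable unital $\mathcal Z$-stable algebra with a trace [GL2].
* If $G$ has an infinite subgroup with relative property (T), cocycle conjugacy is complete analytic on UHF algebras of infinite type, and on certain other UHF-stable algebras with a trace [GL1].
* For arbitrary nonamenable $G$, there are at least two classes on each finite strongly self-absorbing algebra [GL2].

On the hyperfinite II$_1$ factor $\mathcal R$, Brothier and Vaes [BV] constructed uncountably many outer actions, pairwise not outer conjugate, of every nonamenable group.

### New results

Let $Q=[0,1]^{\mathbb N}$, and let $\operatorname{Comp}(Q)$ be the Polish space of its nonempty compact subsets.

**Theorem A.** *Let $G$ be a countable nonamenable group. Let $\delta$ be an action of $G$ on a separable C\*-algebra $A$ with an invariant state, for example the trivial action on any nonzero separable $A$. There is a Borel map $K\mapsto\alpha^K$ from $\operatorname{Comp}(Q)$ to $\operatorname{Act}_G(\mathcal Z)$ for which the following are equivalent:*

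1. *$K$ and $K'$ are homeomorphic.*
2. *$\delta\otimes\alpha^K$ and $\delta\otimes\alpha^{K'}$ are conjugate.*
3. *They are cocycle conjugate.*
4. *They are outer conjugate.*
5. *Their full crossed products have homeomorphic primitive ideal spaces.*

*Every $\delta\otimes\alpha^K$ is strongly outer. The extensions of the actions $\alpha^K$ to the tracial weak closure $\mathcal R$ of $\mathcal Z$ are all conjugate.*

An orbit equivalence relation of a Borel action of a Polish group is *complete* if every such relation is Borel reducible to it.

**Corollary B.** *Let $G$ be a countable nonamenable group and $A$ a nonzero separable $\mathcal Z$-stable C\*-algebra. Conjugacy, cocycle conjugacy and outer conjugacy on $\operatorname{Act}_G(A)$ are each Borel bireducible with the complete orbit equivalence relation. The reduction from that relation can be chosen to take values in the strongly outer, pointwise asymptotically inner actions.*

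*In particular, there are continuum many classes of such actions, and the three relations are complete analytic and not classifiable by countable structures.*

This proves part 2 of the conjecture. It needs no subgroup hypothesis on $G$, and no unit, trace, nuclearity or UHF-stability of $A$. For instance, it applies to $\mathcal Z$, $\mathcal O_2$ and $\mathcal O_\infty$. It also determines the exact complexity, which goes beyond [GL1] even for property (T) groups acting on UHF algebras.

The invariants used in [GL1, GL2] come from tracial weak closures, so they cannot distinguish our actions. For the same reason, we make no new claim about actions on von Neumann algebras.

### Method

For nonamenable groups, an equivariant inclusion need not induce an injection of full crossed products; see [BEW]. We make this failure occur exactly over a prescribed closed set $X\subset Q$. An inductive limit in the style of Goodearl [Go] and Jiang–Su [JS] then produces an action on $\mathcal Z$ whose crossed product has an ideal $C(X)\otimes J$. To recognize $X$ in the primitive ideal space, we build it from a rigid continuum of Cook. Such continua are a classical tool for rigid constructions in topology [PT].

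## 2. Results used

Crossed products are full, and ideals are closed and two-sided. Let $\mu$ be product Lebesgue measure on $Q$, and let $Q_0=\{y\in Q:y_1=0\}$.

**(T1)** The Jiang–Su algebra $\mathcal Z$ is simple, unital, nuclear, monotracial and unitally $KK$-equivalent to $\mathbb C$. It is isomorphic to its finite and countably infinite tensor powers [JS]. Separable $\mathcal Z$-stable algebras are closed under sequential inductive limits [TW]. A separable, simple, unital, nuclear, $\mathcal Z$-stable, monotracial algebra satisfying the UCT, with $(K_0,[1],K_1)=(\mathbb Z,1,0)$, is isomorphic to $\mathcal Z$. This is a case of the classification theorem; see [TWW, §6].

**(T2)** There is a unital embedding $C(Q)\to\mathcal Z$ for which the trace induces $\mu$, and any two such embeddings are approximately unitarily equivalent.

For existence, embed $C[0,1]$ with Lebesgue trace [R, Theorem 2.1]. Then use the measure-preserving surjection $t\mapsto(h_1(h_2^{\,n}(t)))_{n\ge0}$ onto $Q$, where $(h_1,h_2)$ is Hilbert's square-filling curve. For uniqueness, unital embeddings $C(Q)\to\mathcal Z$ are classified by their $KL$-classes, their traces, and the induced maps on unitaries modulo the closed commutator subgroup [LN, Ma]. Since $Q$ is contractible, the trace determines all these data.

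**(T3)** If compact sets $X,X'\subset Q_0$ are homeomorphic, some $\mu$-preserving homeomorphism of $Q$ carries $X$ onto $X'$.

Indeed, both sets are $\mu$-null Z-sets. Anderson's extension theorem [An] gives a homeomorphism $h$ of $Q$ with $h(X)=X'$. By Oxtoby and Prasad [OP], a nonatomic probability measure of full support on $Q$ can be carried to $\mu$ by a homeomorphism fixing any prescribed null Z-set pointwise. Apply this to $h_*\mu$ and $X'$.

**(T4)** There is a nondegenerate hereditarily indecomposable metric continuum $M$ such that every continuous map from a subcontinuum of $M$ into $M$ is constant or is the inclusion [Co].

Choosing one in each composant, we get uncountably many pairwise disjoint nondegenerate subcontinua of $M$. We also use that each point of a nondegenerate continuum lies in arbitrarily small nondegenerate subcontinua. See [N] for these two facts.

**(T5)** Homeomorphism on $\operatorname{Comp}(Q)$ is Borel bireducible with the complete orbit equivalence relation [Zi].

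## 3. The actions

Fix $G,A,\delta$ as in Theorem A. Unique tracial states are denoted by $\tau$.

Let $B=\bigotimes_G\mathcal Z$ with the Bernoulli action $\beta$. By (T2), $B$ contains $C(Q^G)$ equivariantly. Since $G$ is nonamenable, there is a nonempty compact metrizable $G$-space $\Sigma$ with no invariant probability measure. An embedding $i:\Sigma\to Q$ gives an equivariant embedding $x\mapsto(i(g^{-1}x))_g$ of $\Sigma$ into $Q^G$. Put
$$B_0=\{f\in C(Q^G): f|_\Sigma\text{ is constant}\}\subset B .$$
Evaluation on $\Sigma$ is an invariant character $\chi$ of $B_0$. *It does not extend to an invariant state of $B$*, since such a state would give an invariant probability measure on $\Sigma$.

For a closed set $X\subset Q_0$, define
$$E_X=\{f\in C([0,1]\times Q,B):\ f(0,\cdot)\text{ is a constant scalar},\ f([0,1]\times X)\subset B_0\}.$$
The group acts on the values. Write $\varepsilon(f)$ for the scalar $f(0,\cdot)$, and put $f_\lambda(t,x)=f(\lambda t,x)$ for $\lambda\in[0,1]$. The maps $f\mapsto f_\lambda$ show that $E_X$ is homotopy equivalent to $\mathbb C$. There is an equivariant exact sequence
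$$0\to C_0((0,1]\times(Q\setminus X))\otimes B\to\ker\varepsilon\to C_0((0,1]\times X)\otimes B_0\to0. \tag{1}$$
In particular, $E_X$ is nuclear.

Give $\Omega=[-1,1]\times Q$ its product probability measure. Using (T2), fix a unital inclusion $C(\Omega)\subset\mathcal Z$ inducing this measure. Put $D=B\otimes\mathcal Z$, with action $\beta\otimes\mathrm{id}$, and put $D_n=D^{\otimes n}$ for $0\le n\le\infty$.

Let $m(s)=\max(0,2|s|-1)$. Define
$$\psi:E_X\to C(\Omega,E_X\otimes B)\subset E_X\otimes D$$
by
$$\psi(f)(s,y)=\begin{cases} f_{m(s)}\otimes1,& s\ge0,\\ 1\otimes f(m(s),y),& s\le0.\end{cases} \tag{2}$$
For $|s|\le\frac12$, both expressions equal $\varepsilon(f)1$. Thus $\psi$ is a unital equivariant homomorphism. Evaluation at $s=1$ shows that it is injective.

Tensoring with $D_n$, and placing the new copy of $D$ last, gives embeddings $\psi_n:E_X\otimes D_n\to E_X\otimes D_{n+1}$. Let
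$$(Z_X,\gamma^X)=\varinjlim\,(E_X\otimes D_n,\psi_n)$$
be the limit $G$-algebra. It contains $D_\infty$ equivariantly. For $v\in C(\Omega)$, let $v^{(n)}$ denote its copy in the $n$-th factor $D$. This element is $G$-fixed. We will use the function $w(s,y)=\max(0,-s)$ twice.

**Proposition 1.** *The algebra $Z_X$ is isomorphic to $\mathcal Z$, and $D_\infty$ is dense in it for the trace norm $\|\cdot\|_2$.*

*Proof.* Each $E_X\otimes D_n$ with $n\geq 1$ is separable, nuclear, $\mathcal Z$-stable and unitally $KK$-equivalent to $\mathbb C$. Hence $Z_X$ is nuclear and $\mathcal Z$-stable, satisfies the UCT, and has the $K$-theory of $\mathbb C$.

A nonzero ideal contains a nonzero element $c$ of some $E_X\otimes D_n$. By (2), $w^{(n+1)}\psi_n(c)$ is the function $(s,y)\mapsto w(s,y)\,c(m(s),y)$ with values in $D_n\otimes B$. This is a nonzero element of the simple unital algebra $D_{n+1}$. So the ideal contains $1$, and $Z_X$ is simple.

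Tracial states exist by compactness, since every stage has one. A tracial state of $Z_X$ restricts to $\rho_n\otimes\tau$ on $E_X\otimes D_n$, where $\rho_n=(\rho_{n+1}\otimes\tau)\circ\psi$. In this formula $\rho_{n+1}$ matters only on $\{s>\frac12\}$, a set of measure $\frac14$. For two tracial states we therefore have
$$\|\rho_n-\rho_n'\|\le\tfrac14\|\rho_{n+1}-\rho'_{n+1}\|$$
for all $n$. These norms are at most $2$, so they vanish. By (T1), $Z_X\cong\mathcal Z$.

Finally, let $e(s,y)=\min(1,\max(0,2s))$, so that $\tau(e^2)\le\frac12$. For $c\in E_X\otimes D_n$, formula (2) gives $c-ce^{(n+1)}\in D_{n+1}$. By iteration, $c-ce^{(n+1)}\cdots e^{(n+k)}\in D_\infty$. The subtracted term has trace norm at most $2^{-k/2}\|c\|$. ∎

Consequently, the weak extension of $\gamma^X$ is that of the action on $D_\infty$, which does not depend on $X$.

**Proposition 2.** *The action $\delta\otimes\gamma^X$ is strongly outer.*

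*Proof.* Let $\varphi$ be any state of $A$, and let $(\pi,\xi)$ be the GNS representation of $\varphi\otimes\tau$. We show that, for $g\neq1$, no unitary $u\in\pi(A\otimes Z_X)''$ satisfies $u^*bu=\gamma^X_g(b)$ for all $b\in Z_X$. This suffices, because every tracial state of $A\otimes Z_X$ has the form $\varphi\otimes\tau$.

Put $\|x\|_2=\|x\xi\|$. Since $\tau$ is a trace, left and right multiplication by $b\in Z_X$ are bounded by $\|b\|$ in this seminorm. Choose $b\in B$ with $\beta_g(b)\ne b$, and let $b_n$ be its copy in the $n$-th factor $D$. By Proposition 1, $u$ is a $\|\cdot\|_2$-limit of elements of $\bigcup_k\pi(A\otimes D_k)$. Hence $\|b_nu-ub_n\|_2\to0$. But
$$\|b_nu-ub_n\|_2=\|u^*b_nu-b_n\|_2=\|\beta_g(b)-b\|_2>0,$$
a contradiction. ∎

**Proposition 3.** *If $X,X'\subset Q_0$ are homeomorphic, then $\gamma^X$ and $\gamma^{X'}$ are conjugate.*

*Proof.* By (T3), choose a $\mu$-preserving homeomorphism $h$ of $Q$ with $h(X')=X$. Composition with $\mathrm{id}\times h$ defines an equivariant isomorphism $\kappa:E_X\to E_{X'}$ and a trace-preserving automorphism $\tilde h$ of $C(\Omega)$. With primes referring to $X'$, formula (2) gives
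$$\psi'\circ\kappa=(\kappa\otimes\mathrm{id}_B\otimes\tilde h)\circ\psi.$$
By (T2), there are unitaries $v_k\in\mathcal Z$ with $\operatorname{Ad}v_k\to\tilde h$ pointwise on $C(\Omega)$. Put $\kappa_n=\kappa\otimes\mathrm{id}_{D_n}$ and place $v_k$ in the last copy of $\mathcal Z$, where it is $G$-fixed. Then, pointwise,
$$\psi'_n\circ\kappa_n=\lim_k\operatorname{Ad}(v_k)\circ\kappa_{n+1}\circ\psi_n.$$

Now apply Elliott's intertwining argument. Set $u_0=1$, $u_{n+1}=\psi_n'(u_n)v_{k(n)}$ and $\theta_n=\operatorname{Ad}(u_n)\circ\kappa_n$. Each $\theta_n$ is an equivariant isomorphism. Given $\theta_n$ and a finite set $F_n\subset E_X\otimes D_n$, choose $k(n)$ so that $\theta_{n+1}$ and $\theta_n$ differ by at most $2^{-n}$ on $F_n$, viewed in the limits.

Take the $F_n$ increasing, and so large that $F_n$ and $\theta_n(F_n)$ contain the first $n$ terms of fixed dense sequences in each of the first $n$ stages of the respective systems. Then $\lim_n\theta_n$ defines an equivariant isometric homomorphism $Z_X\to Z_{X'}$ with dense range. ∎

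## 4. Ideals of the crossed product

In this section $X\subset Q_0$ is nonempty. Let $\Gamma$ be either $G$ or the free group on the set $G$, acting through its canonical map onto $G$. For a nuclear $G$-algebra $N$, put
$$\mathfrak F(N)=(A\otimes N)\rtimes\Gamma .$$
This functor preserves short exact sequences and inductive limits. If $T$ is nuclear with trivial action, then $\mathfrak F(N\otimes T)=\mathfrak F(N)\otimes T$.

The natural map $\mathfrak F(N)\to\mathfrak F(N\otimes B)$ is injective. To see this, tensor a covariant representation of $A\otimes N$ with the covariant GNS representation of $(B,\tau)$. The restriction to $\mathfrak F(N)$ contains the original representation.

Let $\eta_n:\mathfrak F(B_0\otimes D_n)\to\mathfrak F(B\otimes D_n)$ be induced by inclusion.

**Lemma 4.** *The map $\eta_0$ is not injective.*

*Proof.* Let $\varphi$ be a $\delta$-invariant state. The invariant state $\varphi\otimes\chi$ gives a state of $\mathfrak F(B_0)$ whose extension to multipliers equals $\chi$ on $B_0$ and $1$ on the group unitaries. If $\eta_0$ were injective, this state would extend to $\mathfrak F(B)$. As $\eta_0$ is nondegenerate, the extension would have the same two properties. The group unitaries would lie in its multiplicative domain. Its restriction to $B$ would then be an invariant state extending $\chi$, which is impossible. ∎

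Write
$$\mathcal C_n=\mathfrak F(E_X\otimes D_n),\quad \mathcal C_X=\mathfrak F(Z_X),\quad \mathcal D_n=\mathfrak F(D_n),\quad\mathcal D=\mathfrak F(D_\infty).$$
The character $\varepsilon$ induces a left inverse $\varepsilon_n:\mathcal C_n\to\mathcal D_n$ to the natural map $\mathcal D_n\to\mathcal C_n$. Thus $\mathcal D_n\subset\mathcal C_n$ and $\mathcal D\subset\mathcal C_X$.

Compare (1) with the extension having the same ideal and middle term $C_0((0,1]\times Q)\otimes B$. Tensor both with $D_n$ and apply $\mathfrak F$. We obtain a morphism of extensions that is the identity on the ideals. It identifies $\ker\varepsilon_n$ with the algebra of pairs $(f,f')$ such that
$$\begin{gathered}f\in C_0((0,1]\times Q,\mathfrak F(B\otimes D_n)),\qquad f'\in C_0((0,1]\times X,\mathfrak F(B_0\otimes D_n)),\\ f|_{(0,1]\times X}=\eta_n\circ f'.\end{gathered}\tag{3}$$
The values of $f$ and $f'$ are induced by the point evaluations of $E_X$.

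The image of $c\in\mathcal C_n$ in $\mathcal C_{n+1}$ is a function
$$\hat c\in C(\Omega,\mathfrak F(E_X\otimes D_n\otimes B))\subset\mathcal C_{n+1},$$
whose values are obtained by applying $\mathfrak F$ to the maps in (2). Evaluation at $s=1$ shows that $c\mapsto\hat c$ is injective. We regard the $\mathcal C_n$ as an increasing sequence of subalgebras of $\mathcal C_X$. Recall that every ideal $I$ of $\mathcal C_X$ is the closure of $\bigcup_n(I\cap\mathcal C_n)$, and similarly for $\mathcal D$.

**Lemma 5.**

(a) *$\mathcal C_X$ has an ideal $\mathcal J_X\cong C(X)\otimes J$, where $J$ is nonzero, separable and independent of $X$.*

(b) *If an ideal $I$ of $\mathcal C_X$ is not contained in $\mathcal J_X$, then $I\cap\mathcal D\ne0$.*

(c) *The map $I\mapsto I\cap\mathcal D$ preserves closed sums of arbitrary families of ideals.*

(d) *For ideals $L_1,L_2$ of $\mathcal D$, the condition $L_1\mathcal C_XL_2=0$ is independent of $X$.*

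*Proof.* (a) The pairs $(0,f')$ in (3) form an ideal
$$\mathcal J_n=C(X)\otimes J_n\subset\mathcal C_n,\qquad J_n=C_0((0,1],\ker\eta_n).$$
By (2), the image of such a pair lies in $\mathcal J_{n+1}$. Its second coordinate at $(t,x)$ is the function on $\Omega$ equal to $f'(m(s)t,x)$ for $s>\frac12$, and to $0$ for $s\le\frac12$. Here the values are included in $\mathfrak F(B_0\otimes D_n\otimes B)$.

This formula does not move $x$ and does not involve $X$. So the inclusion $\mathcal J_n\to\mathcal J_{n+1}$ is $\mathrm{id}_{C(X)}$ tensored with an embedding $J_n\to J_{n+1}$ independent of $X$. Put $J=\varinjlim J_n$ and $\mathcal J_X=\overline{\bigcup_n\mathcal J_n}$. Lemma 4 gives $J\ne0$.

For (b) and (c), we first show that every ideal $I$ satisfies
$$\varepsilon_n(I\cap\mathcal C_n)\subset I. \tag{4}$$
Take a nonzero $v\in C(\Omega)$ supported in $\{|s|\le\frac12\}$. For $c\in I\cap\mathcal C_n$, multiplication by the multiplier $v^{(n+1)}$ gives $\varepsilon_n(c)\otimes v\in I$. The last copy of $\mathcal Z$ is simple and unital, and it commutes with $\mathcal D_n$. Hence $\varepsilon_n(c)\in I$.

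(b) Choose $c\in(I\cap\mathcal C_n)\setminus\mathcal J_n$ for some $n$. If $\varepsilon_n(c)\ne0$, use (4). Otherwise $c=(f,f')$ with $f\ne0$. Then $w^{(n+1)}c$ is the function equal to $w(s,y)f(m(s),y)$ for $s<-\frac12$, and to $0$ elsewhere. This is a nonzero element of $C(\Omega,\mathfrak F(D_n\otimes B))\subset\mathcal D_{n+1}$, and it belongs to $I$.

(c) Let $d\in\mathcal D_n\cap\overline{\sum_jI_j}$. Approximate $d$ by a finite sum $\sum_jc_j$ with $c_j\in I_j\cap\mathcal C_k$ and $k\ge n$. Since $\varepsilon_k(d)=d$, the sum $\sum_j\varepsilon_k(c_j)$ approximates $d$ at least as well. By (4), its terms lie in $I_j\cap\mathcal D$. This proves the nontrivial inclusion.

(d) The condition says that $d_1\mathcal C_nd_2=0$ for all $n$ and all $d_i\in L_i\cap\mathcal D_n$. By (3), the point evaluations and $\varepsilon_n$ form a jointly faithful family of homomorphisms on $\mathcal C_n$. They are onto $\mathfrak F(B\otimes D_n)$ at points outside $X$, onto $\mathfrak F(B_0\otimes D_n)$ at points of $X$, and onto $\mathcal D_n$, respectively. Each restricts to the canonical map on $\mathcal D_n$. All three targets occur, since $\emptyset\ne X\ne Q$. Thus $d_1\mathcal C_nd_2=0$ if and only if $d_1Td_2=0$ for each of these three algebras $T$. None of them depends on $X$. ∎

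We now express this in terms of $P_X=\operatorname{Prim}(\mathcal C_X)$. Topological spaces are not assumed to be Hausdorff unless we say so.

**Proposition 6.** *There are second countable spaces $U\ne\emptyset$ and $\mathcal L$, independent of $X$, with the following properties.*

**(P1)** *$X\times U$ is an open subspace of $P_X$.*

**(P2)** *Let $W\subset P_X$ be open and not contained in $X\times U$. Let $r:W\to S$ be a continuous map into a Hausdorff space. Then, on some nonempty open set $W_1\subset W$, the map $r$ is a composition of continuous maps $W_1\to V\to S$, with $V$ open in $\mathcal L$.*

*Proof.* Put $U=\operatorname{Prim}(J)$. Then (P1) follows from Lemma 5(a).

Write $L_1\perp L_2$ for the condition in Lemma 5(d). Let $\mathcal L$ be the set of ideals $L$ of $\mathcal D$ such that
$$L_1\perp L_2\quad\Longrightarrow\quad L_1\subset L\ \text{ or }\ L_2\subset L.$$
Give it the topology generated by the sets $\mathcal L(L')=\{L:L'\not\subset L\}$, for ideals $L'$ of $\mathcal D$. As $\mathcal D$ is separable, every ideal is a closed sum of members of a fixed countable family of ideals. Hence $\mathcal L$ is second countable.

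Primitive ideals are prime, so $k(p)=p\cap\mathcal D$ defines a map $k:P_X\to\mathcal L$. It is continuous, since $k^{-1}(\mathcal L(L'))=\{p:L'\not\subset p\}$.

Let $W$ and $r$ be given. For open $O\subset S$, let $I_O$ be the ideal of $\mathcal C_X$ corresponding to $r^{-1}(O)$, and put $L_O=I_O\cap\mathcal D$. By Lemma 5(c), the assignment $O\mapsto L_O$ takes unions to closed sums. If $O$ and $O'$ are disjoint, then $L_O\perp L_{O'}$.

Put $V=\mathcal L(L_S)$. For $L\in V$, there is a largest open set $O$ with $L_O\subset L$, and it is a proper subset of $S$. Its complement cannot contain two points: they would have disjoint neighbourhoods, contradicting the definition of $\mathcal L$. Call the unique missing point $\bar r(L)$. Then, for every open $O\subset S$,
$$\bar r(L)\in O\iff L_O\not\subset L.$$
So $\bar r:V\to S$ is continuous.

By Lemma 5(b), $L_S\ne0$. Thus $W_1=k^{-1}(V)$ is a nonempty open subset of $W$. If $p\in W_1$ and $\bar r(k(p))\in O$, then $I_O\not\subset p$, so $r(p)\in O$. Since $S$ is Hausdorff, $r(p)=\bar r(k(p))$. ∎

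## 5. Recovering a compact space

We have little control over $U$ and $\mathcal L$, but they are fixed and second countable. We choose a continuum that cannot be confused with either of them.

Call a subcontinuum $S$ of Cook's continuum $M$ *invisible in* a space $Y$ if every composition of continuous maps
$$H\xrightarrow{\ i\ }V\xrightarrow{\ r\ }S$$
is constant, whenever $H\subset S$ is a subcontinuum and $V\subset Y$ is open.

**Lemma 7.** *For every second countable space $Y$, some nondegenerate subcontinuum of $M$ is invisible in $Y$.*

*Proof.* Take uncountably many pairwise disjoint nondegenerate subcontinua $S_j$. Suppose that each fails to be invisible, as witnessed by $H_j,V_j,i_j,r_j$. By (T4), $r_j\circ i_j$ is the inclusion of the nondegenerate continuum $H_j$.

Fix a countable base of $Y$ and a countable dense subset of $M$. Choose a rational $\epsilon_j>0$ with $4\epsilon_j<\operatorname{diam}H_j$. Cover the compact set $i_j(H_j)$ by finitely many basic open subsets of $V_j$, each mapped by $r_j$ into an $\epsilon_j$-ball centred in the dense subset.

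There are only countably many possibilities for the radius, the basic sets and the corresponding centres. So two indices $j\ne l$ have the same data. Then $r_l\circ i_j$ is defined on $H_j$ and is within $2\epsilon_j$ of the inclusion. It is therefore nonconstant, and so equals the inclusion. But it takes values in $S_l$, which is disjoint from $H_j$. ∎

Apply Lemma 7 to the disjoint union of the spaces $U$ and $\mathcal L$ for both choices of $\Gamma$. **Fix a nondegenerate subcontinuum $S\subset M$ invisible in all four spaces**, and fix $z_0\in S$.

Choose Borel maps $q_n:\operatorname{Comp}(Q)\to Q$, for $n\geq1$, such that every tail of $(q_n(K))_n$ is a dense subset of $K$. Such maps are obtained by repeating the Kuratowski–Ryll-Nardzewski selectors infinitely often. Put
$$K^+=(K\times\{0\})\cup\{(q_n(K),1/n):n\ge1\}\subset Q\times[0,1].$$
This space is compact. Its isolated points are dense, and its set of nonisolated points is $K\times\{0\}$.

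We have $K\cong K'$ if and only if $K^+\cong K'^+$; this observation goes back to Pełczyński [Pe]. For the nontrivial direction, let $h:K\to K'$ be a homeomorphism. All tails of $(h(q_n(K)))_n$ and $(q_n(K'))_n$ are dense in $K'$. A back-and-forth matching, with error at most $1/k$ at step $k$, gives a permutation $\pi$ of the indices such that
$$d\big(h(q_n(K)),q_{\pi(n)}(K')\big)\to0.$$
Together, $h$ and $\pi$ define a homeomorphism $K^+\to K'^+$.

Define
$$X(K)=(K^+\times S)/(K^+\times\{z_0\}).$$
This is a family of copies of $S$ joined at $z_0$, so it is connected. Its homeomorphism type depends only on that of $K$. Concretely, realize it as
$$\{(\rho(z)a,z):a\in K^+,\ z\in S\}\subset(Q\times[0,1])\times S,\qquad\rho(z)=\min(1,d(z,z_0)),$$
and embed the ambient space in $Q_0$ once and for all. Then $K\mapsto X(K)\subset Q_0$ is Borel, since $X(K)$ has a dense sequence of points that are Borel functions of $K$.

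Write $[a,z]$ for the points of $X(K)$, and define $\sigma:X(K)\to S$ by $\sigma([a,z])=z$.

**Proposition 8.** *For either choice of $\Gamma$, if $P_{X(K)}$ and $P_{X(K')}$ are homeomorphic, then so are $K$ and $K'$.*

*Proof.* Write $X=X(K)$ and $X'=X(K')$, and let $h:P_X\to P_{X'}$ be a homeomorphism. We also regard $\sigma$ and $\sigma'$ as maps on $X\times U$ and $X'\times U$.

*Step 1: $h(X\times U)=X'\times U$.* Let $W=h(X\times U)$ and $r=\sigma\circ h^{-1}:W\to S$. Suppose that $W\not\subset X'\times U$. By (P2), on some nonempty open $W_1\subset W$ the map $r$ factors through an open subset of $\mathcal L$.

Choose $([a,z],u)\in h^{-1}(W_1)$. For a sufficiently small nondegenerate subcontinuum $H\subset S$ containing $z$, the map $y\mapsto h([a,y],u)$ sends $H$ into $W_1$. Its composition with $r$ is the inclusion of $H$. This contradicts invisibility in $\mathcal L$. The reverse inclusion follows by symmetry.

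*Step 2: $\sigma'\circ h=\sigma$ on $X\times U$.* The set
$$O=\{[a,z]:a\text{ is isolated},\ z\ne z_0\}$$
is dense and open in $X$. It is a disjoint union of open copies of $S\setminus\{z_0\}$. Define $O'\subset X'$ in the same way. By continuity, it suffices to prove the claim on the dense open set $(O\times U)\cap h^{-1}(O'\times U)$.

Take a point $([a,z],u)$ of this set, with image $([a',z'],u')$. On a small nondegenerate subcontinuum $H\ni z$ of $S$, we can write
$$h([a,y],u)=([a',f(y)],i(y)),$$
where $f:H\to S$ and $i:H\to U$ are continuous. For each fixed $x'\in X'$, invisibility in $U$ shows that $y\mapsto r(x',i(y))$ is constant. Its value is $r(x',u')$. Therefore
$$y=r([a',f(y)],i(y))=r([a',f(y)],u')\qquad(y\in H).$$
So $f$ is injective. By (T4) it is the inclusion, and $z'=z$.

*Step 3: cancelling $U$.* Since $X$ and $X'$ are connected, $h$ maps a component $X\times U_0$ onto a component $X'\times U_0'$, where $U_0$ and $U_0'$ are components of $U$. Restrict to the fibres of $\sigma$ and $\sigma'$ over a point $z\ne z_0$. By Step 2, we obtain a homeomorphism
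$$K^+\times U_0\to K'^+\times U_0'.$$
The open components of $K^+\times U_0$ are exactly the sets $\{a\}\times U_0$ with $a$ isolated, because isolated points are dense. The same holds on the other side. Hence, for isolated $a$, the first coordinate of the image of $(a,u)$ is independent of $u$. By density, this holds for every $a\in K^+$.

The same argument applies to the inverse. We obtain mutually inverse continuous maps between $K^+$ and $K'^+$. Thus $K\cong K'$. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** We first identify the algebras $Z_X$ with $\mathcal Z$ in a Borel way. The inclusions $E_X\subset E_\emptyset$ commute with the connecting maps. So every $Z_X$ is an invariant subalgebra of the fixed separable algebra $Z_\emptyset$.

For $X\neq\emptyset$, put $d_X(y)=\operatorname{dist}(y,X)$. By (1), $E_X$ is generated by
$$1,\qquad C_0((0,1]\times Q,B_0),\qquad d_X\cdot C_0((0,1]\times Q,B).$$
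Thus $Z_X$ has a dense sequence of elements that depend continuously on $X$. It follows that $X\mapsto Z_X$ is Borel for the Effros Borel structure on the closed subsets of $Z_\emptyset$.

The group $\operatorname{Aut}(\mathcal Z)$ acts continuously, by precomposition, on the Polish space of unital embeddings $\mathcal Z\to Z_\emptyset$. Its orbits are the fibres of the Borel map $\phi\mapsto\phi(\mathcal Z)$. By Burgess's theorem, a smooth orbit equivalence relation of a Polish group action has a Borel transversal [Gao, §5.4]. On this transversal the range map is injective, so it has a Borel inverse by the Lusin–Souslin theorem. With Proposition 1, we obtain a Borel choice of isomorphisms $\phi_X:\mathcal Z\to Z_X$.

Set
$$\alpha^K_g=\phi_{X(K)}^{-1}\circ\gamma^{\emptyset}_g\circ\phi_{X(K)}.$$
The map $K\mapsto\alpha^K$ is Borel, because its graph is defined by the Borel conditions $\phi_{X(K)}\circ\alpha_g=\gamma_g^\emptyset\circ\phi_{X(K)}$.

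Proposition 3 gives (1)⇒(2). The implications (2)⇒(3)⇒(4) are immediate. Cocycle conjugate actions have isomorphic full crossed products, so (3)⇒(5). Proposition 8 with $\Gamma=G$ gives (5)⇒(1).

Finally, assume (4), and let $\Gamma$ be the free group on the set $G$. The unitaries $u_g$ in an outer conjugacy extend from the free generators to a cocycle on $\Gamma$. The two $\Gamma$-actions are therefore cocycle conjugate, and Proposition 8 for this $\Gamma$ gives (1).

The assertions about weak closures and strong outerness follow from Propositions 1 and 2. ∎

**Proof of Corollary B.** Apply Theorem A with $\delta$ trivial, and identify $A\otimes\mathcal Z$ with $A$. By (T5), the complete orbit equivalence relation is Borel reducible to each of the three relations, through strongly outer actions. Every automorphism of $\mathcal Z$ is asymptotically inner [DW]. Hence so is each $\mathrm{id}_A\otimes\alpha_g^K$, using unitary multipliers.

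For the upper bounds, conjugacy is an orbit equivalence relation of $\operatorname{Aut}(A)$. Let $\mathcal U$ be the Polish group of unitary multipliers of $A$, with the strict topology. The Polish group $\mathcal U^G\rtimes\operatorname{Aut}(A)$ acts continuously on pairs $(\alpha,\omega)\in\operatorname{Aut}(A)^G\times\mathcal U^{G\times G}$. Automorphisms act by transport of structure, and $u\in\mathcal U^G$ acts by
$$(u\cdot\alpha)_g=\operatorname{Ad}(u_g)\circ\alpha_g,\qquad(u\cdot\omega)_{g,h}=u_g\alpha_g(u_h)\omega_{g,h}u_{gh}^*.$$
Two actions $\alpha,\alpha'$ are cocycle conjugate exactly when $(\alpha,1)$ and $(\alpha',1)$ lie in the same orbit. Forgetting $\omega$ gives outer conjugacy. So all three relations are Borel reducible to orbit equivalence relations, and in particular they are analytic.

The final assertions hold because some orbit equivalence relations are complete analytic (Friedman–Stanley), and some are not classifiable by countable structures (Hjorth); see [Gao]. ∎

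## References

[An] R. D. Anderson, *On topological infinite deficiency*, Michigan Math. J. 14 (1967).

[BEW] A. Buss, S. Echterhoff, R. Willett, *Injectivity, crossed products, and amenable group actions*, Contemp. Math. 749 (2020).

[BV] A. Brothier, S. Vaes, *Families of hyperfinite subfactors with the same standard invariant and prescribed fundamental group*, J. Noncommut. Geom. 9 (2015); arXiv:1309.5354.

[Co] H. Cook, *Continua which admit only the identity mapping onto non-degenerate subcontinua*, Fund. Math. 60 (1967), 241–249.

[DW] M. Dadarlat, W. Winter, *On the KK-theory of strongly self-absorbing C\*-algebras*, Math. Scand. 104 (2009).

[Ga] E. Gardella, *A classification theorem for amenable, strongly outer actions*, arXiv:2612.11494.

[Gao] S. Gao, *Invariant Descriptive Set Theory*, CRC Press, 2009.

[GL1] E. Gardella, M. Lupini, *Actions of rigid groups on UHF-algebras*, J. Funct. Anal. 275 (2018); arXiv:1612.08217.

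[GL2] E. Gardella, M. Lupini, *Group amenability and actions on 𝒵-stable C\*-algebras*, Adv. Math. 389 (2021); arXiv:1803.06308.

[Go] K. R. Goodearl, *Notes on a class of simple C\*-algebras with real rank zero*, Publ. Mat. 36 (1992).

[GS] J. Gabe, G. Szabó, *The dynamical Kirchberg–Phillips theorem*, Acta Math. 232 (2024); arXiv:2205.04933.

[JS] X. Jiang, H. Su, *On a simple unital projectionless C\*-algebra*, Amer. J. Math. 121 (1999).

[LN] H. Lin, Z. Niu, *Homomorphisms into simple 𝒵-stable C\*-algebras*, J. Operator Theory 71 (2014); arXiv:1003.1760.

[Ma] H. Matui, *Classification of homomorphisms into simple 𝒵-stable C\*-algebras*, J. Funct. Anal. 260 (2011).

[N] S. B. Nadler, *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[OP] J. C. Oxtoby, V. S. Prasad, *Homeomorphic measures in the Hilbert cube*, Pacific J. Math. 77 (1978).

[Pe] A. Pełczyński, *A remark on spaces $2^X$ for zero-dimensional $X$*, Bull. Acad. Polon. Sci. 13 (1965).

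[PT] A. Pultr, V. Trnková, *Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories*, North-Holland, 1980.

[R] M. Rørdam, *The stable and the real rank of 𝒵-absorbing C\*-algebras*, Internat. J. Math. 15 (2004).

[TW] A. Toms, W. Winter, *Strongly self-absorbing C\*-algebras*, Trans. Amer. Math. Soc. 359 (2007).

[TWW] A. Tikuisis, S. White, W. Winter, *Quasidiagonality of nuclear C\*-algebras*, Ann. of Math. 185 (2017).

[Zi] J. Zielinski, *The complexity of the homeomorphism relation between compact metric spaces*, Adv. Math. 291 (2016); arXiv:1409.5523.
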